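# A Short Proof of Semiparametric Efficiency in the Convex Single Index Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchibhotla, Patra and Sen showed that the convex and Lipschitz constrained least squares estimator of the index in a single index model is asymptotically normal, and efficient under homoscedasticity. We give a short, self-contained proof under weaker assumptions. The shape constraint has a nonnegative Lagrange multiplier, and strong convexity of the true link bounds its integral by $O_p(n^{-4/5})$. This one bound replaces the construction of least favorable paths and the analysis of the kinks of the estimator. A stationarity argument covers the critical Hölder exponent $1/2$ allowed in the theorem.

## 1 Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, $d\ge2$, where
$$Y=m_0(\theta_0^\top X)+\epsilon,\qquad E(\epsilon\mid X)=0.$$
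The index $\theta_0$ and the convex link $m_0$ are unknown. Let $\mathcal M_L$ be the set of convex $L$-Lipschitz functions on $\mathbb R$, and let $\Theta=\{\theta:|\theta|=1,\ \theta_1\ge0\}$. Kuchibhotla, Patra and Sen [8], henceforth KPS, introduced the constrained least squares estimator (CLSE)
$$(\check m,\check\theta)\in\operatorname*{argmin}_{(m,\theta)\in\mathcal M_L\times\Theta}Q_n(m,\theta),\qquad Q_n(m,\theta)=\frac1n\sum_{i=1}^n\{Y_i-m(\theta^\top X_i)\}^2 .$$
Their main result, Theorem 4.1 of [8], states that $\sqrt n(\check\theta-\theta_0)$ is asymptotically normal, and that $\check\theta$ is semiparametrically efficient when the errors are homoscedastic.

We reprove this theorem without using any result of KPS. Apart from textbook probability, the only tools we cite are the empirical process facts listed in Section S.1. We also drop their lower bound on the distribution of $\theta_0^\top X$ and their continuity condition on $\theta\mapsto E(X\mid\theta^\top X)$.

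### 1.1 Semiparametric efficiency and shape constraints

With a smooth link, efficiency is obtained by differentiating the criterion along a least favorable path through the estimator; see, e.g., [7]. A shape constrained estimator lies on the boundary of its parameter space, so such paths are hard to find. Murphy, van der Vaart and Wellner [9] build one for current status regression. For monotone links, [2] gives an $n^{1/3}$ rate for the least squares index, and [3] obtains a $\sqrt n$ rate for score estimators instead.

The proof of KPS is the only one we know for the CLSE. It perturbs $\check m$ by piecewise affine functions with the same kinks. It then needs bounds on the gaps between kinks, interpolation estimates, entropy bounds for ridge functions of bounded $p$-variation, and a no-bias condition.

None of these is needed here. The whole difficulty is to show that the residuals are orthogonal, up to $o_p(n^{-1/2})$, to one fixed function $G(\theta_0^\top X)$. For smooth $a$, the inner product of the residuals with $a(\theta_0^\top X)$ equals $-\int Sa''$, where $S$ is essentially the Lagrange multiplier of the constraint. Comparing $\check m$ with $m_0$ gives $\int|S|=O_p(n^{-4/5})$, and it remains only to smooth $G$.

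The idea of bounding a score by using that the *truth* is interior to the constraint set is due to Nickl [11]. Söhl [13] applied it to the Grenander estimator and test functions of Hölder order greater than $1/2$. Our Lemma 4.3 is a dual form of this idea for convex regression. The multiplier is the doubly integrated residual process of Groeneboom, Jongbloed and Wellner [6].

One further issue arises. Section S.10 of KPS treats $G$ as Hölder of order greater than $1/2$, but their assumption (B3) supplies only order $1/2$. Above $1/2$, our last step is the Cauchy–Schwarz inequality. At $1/2$ some cancellation is needed, and Section S.4 proves it, so that the theorem holds in the stated generality. That section looks at the estimator around a random point, as in the objective method [1], and compares two conditionally independent copies, as in Yamada and Watanabe [16]. Its uniqueness step is a stationary analogue of the uniqueness theorem in [5], which we do not use.

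### 1.2 Organization of the exposition

Section 2 fixes notation. Section 3 states the preliminary rates. Section 4 states and proves the main theorem, and Section 5 concludes. Sections S.1–S.4 contain the remaining proofs.

## 2 Notation and estimation

### 2.1 Preliminaries

Let $\chi$ be the support of $X$, which will be compact. Put
$$D=[\alpha,\omega]=\operatorname{conv}\{\theta^\top x:\theta\in\Theta,\ x\in\chi\},\qquad D_0=\{\theta_0^\top x:x\in\chi\}.$$
For convex $m$, the symbol $m'$ denotes the right derivative and $m''$ the corresponding measure. We write $\mathbb P_n$ for the empirical measure and $P$ for the law of $(X,Y)$. Estimators are held fixed under $P$. The $L_2$ norms are $\|\cdot\|_n$ and $\|\cdot\|$. Constants in $\lesssim$ depend only on the model and $L$.

Let $(\check m,\check\theta)$ be any measurable minimizer. Throughout,
$$U=\theta_0^\top X,\qquad \check U=\check\theta^\top X,\qquad \Delta=\check\theta-\theta_0,\qquad \rho=n^{-2/5},\qquad b=n^{-1/5},$$
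$$g=\check m-m_0,\qquad e=\check m(\check U)-m_0(U),\qquad r=Y-\check m(\check U)=\epsilon-e .$$
Since $\mathcal M_L$ is convex and stable under adding constants, minimality gives
$$\mathbb P_n[r\,(m-\check m)(\check U)]\le0\quad\text{for all }m\in\mathcal M_L,\qquad \mathbb P_nr=0. \tag{2.1}$$

### 2.2 Identifiability

We keep the labels of KPS for the assumptions.

**(A0)** If $(m,\theta)\in\mathcal M_L\times\Theta$ and $m(\theta^\top X)=m_0(U)$ a.s., then $\theta=\theta_0$.

KPS print this condition with $\mathcal M_{L_0}$, where $L_0$ is as in (A1) below. They apply it to limit points of $\check m$, which lie in $\mathcal M_L$, and we state it as it is used.

## 3 Convex and Lipschitz constrained LSE

The rates in this section are known from KPS. Sections S.2 and S.3 give short proofs.

### 3.1 Asymptotic analysis of the regression function estimate

**(A1)** $m_0\in\mathcal M_{L_0}$ for some $L_0\le L$.

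**(A2)** $|x|\le T$ on $\chi$.

**(A3)** $E(\epsilon\mid X)=0$, the function $E(\epsilon^2\mid X)$ is bounded, and $E|\epsilon|^5<\infty$.

**Theorem 3.1.** *Under (A1)–(A3), $\|e\|+\|e\|_n=O_p(\rho)$. Moreover,*
$$(\mathbb P_n-P)(\xi e)=O_p(\rho^2) \tag{3.1}$$
*for any nonrandom functions $\xi=\xi_n(X,Y)$ with $E(\xi^2\mid X)$ and $E|\xi|^5$ uniformly bounded.*

### 3.2 Asymptotic analysis of $\check m$ and $\check\theta$

Let the columns of $H\in\mathbb R^{d\times(d-1)}$ be an orthonormal basis of $\theta_0^\perp$. Define
$$h(u)=E(X\mid U=u),\qquad A_0=m_0'(U),\qquad Z=A_0H^\top\{X-h(U)\},\qquad J=E(ZZ^\top).$$

**(A4)** $J$ is positive definite.

**(A5)** $U$ has a density $f\le\bar C$.

Since $\check m$ is not differentiable, we work with averaged slopes. For $m\in\mathcal M_L$ and $\theta,\theta'\in\Theta$, set
$$A_{m,\theta,\theta'}(x)=\int_0^1m'\big(\{\theta+t(\theta'-\theta)\}^\top x\big)\,dt .$$
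Let $\mathcal A$ be the class of these functions. It contains $A_0$, it is bounded by $L$, and
$$m(\theta'^\top x)-m(\theta^\top x)=A_{m,\theta,\theta'}(x)\,x^\top(\theta'-\theta). \tag{3.2}$$

**Lemma 3.2.** *Assume (A1)–(A3) and (A5).*

*(a) We have $\sup_{A\in\mathcal A}|\mathbb P_n(\epsilon AX)|=O_p(n^{-1/2})$. If $A\in\mathcal A$ is random and $\|A-A_0\|=o_p(1)$, then*
$$\mathbb P_n[\epsilon(A-A_0)X]=o_p(n^{-1/2}),\qquad \|A-A_0\|_n^2=\|A-A_0\|^2+O_p(n^{-1/2}).$$

*(b) If $\bar CT\max(|\theta-\theta_0|,|\theta'-\theta_0|)\le p$ and $0<p<1/2$, then*
$$\|A_{m,\theta,\theta'}-A_0\|\lesssim p^{-1}\|(m-m_0)(U)\|+p^{1/2}.$$

**Theorem 3.3.** *Under (A0)–(A5), $|\Delta|+\|g(U)\|=O_p(\rho)$ and*
$$P(Ze)=JH^\top\Delta+o_p(|\Delta|). \tag{3.3}$$

Since $r=\epsilon-e$, Theorem 3.1, Lemma 3.2(a) and (3.2) also give
$$\sup_{A\in\mathcal A}|\mathbb P_n(rAX)|=O_p(\rho),\qquad \sup_{m\in\mathcal M_L}\big|\mathbb P_n[r\{m(\check U)-m(U)\}]\big|=O_p(\rho|\Delta|). \tag{3.4}$$

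## 4 Semiparametric inference for the CLSE

We need two more assumptions.

**(B1′)** For some $\kappa_0>0$, the function $m_0(t)-\kappa_0t^2$ is convex on $D$. Also, $m_0'$ is $\frac12$-Hölder on $D_0$.

**(B3′)** $h$ is $\frac12$-Hölder on $D_0$.

The hypotheses of KPS imply both. Their (B1) is (B1′) with a Hölder exponent $\gamma$, which their theorem requires to exceed $1/2+\beta/8$ for some $\beta\ge0$. The first half of their (B3) is (B3′). We use neither their (B2) nor the second half of their (B3).

### 4.1 Efficient score

Put $\ell=\epsilon Z$ and $I=E(\ell\ell^\top)$. If $E(\epsilon^2\mid X)\equiv\sigma^2$, the efficient score is $\ell/\sigma^2$ (Newey and Stoker [10]), and $I=\sigma^2J$.

KPS assume in their (B4) that the conditional error density $p(\cdot,x)$ is differentiable. They express the limit law through the matrix
$$V=E\Big[-\ell\,\frac{p'}{p}(\epsilon,X)\,A_0X^\top H\Big].$$
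Whenever this expectation exists, $V=J$. Indeed, for almost every $x$ at which $ZA_0X^\top H\ne0$, the function $t\,p'(t,x)$ is integrable. Thus $t\,p(t,x)$ is everywhere differentiable with integrable derivative, and hence absolutely continuous [12, Theorem 7.21]. Its limits at $\pm\infty$ exist, and they vanish because $p(\cdot,x)$ is integrable. Therefore $\int t\,p'(t,x)\,dt=-1$, and $V=E(ZA_0X^\top H)=J$, since $E(Z\mid U)=0$.

### 4.2 Efficiency of the CLSE

**Theorem 4.1.** *Assume (A0)–(A5), (B1′), (B3′) and $\theta_{0,1}>0$. Then*
$$\sqrt n(\check\theta-\theta_0)=HJ^{-1}\sqrt n\,\mathbb P_n\ell+o_p(1)\ \xrightarrow{d}\ N(0,HJ^{-1}IJ^{-1}H^\top).$$
*If $E(\epsilon^2\mid X)\equiv\sigma^2$, the limiting covariance is $\sigma^4HI^{-1}H^\top$, and $\check\theta$ has the efficient influence function.*

**Remark 4.2.** Since $V=J$, these are the two limit laws in Theorem 4.1 of KPS. The identity $V=I$ printed there for homoscedastic errors should read $V=I/\sigma^2$. This does not affect either limit law.

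The central object in the proof is
$$S(u)=\tfrac12\,\mathbb P_n\big[r\{\check m(\check U)/L-|U-u|\}\big],\qquad u\in\mathbb R.$$

**Lemma 4.3.** *Assume (A0)–(A5) and (B1′).*

*(a) For some $\delta_n=O_p(\rho|\Delta|)$, we have $S\ge-\delta_n$ on $\mathbb R$, and $|S|\le\delta_n$ on $(\alpha,\omega)\cap\operatorname{supp}\check m''$.*

*(b) $\int_D|S|=O_p(\rho^2)$.*

*(c) If $a\in C^2(D)$ and $a'(\alpha)=a'(\omega)=0$, then $\mathbb P_n[r\,a(U)]=-\int_DSa''$.*

*Proof.* Define $\check S$ like $S$, with $|\check U-u|$ in place of $|U-u|$. Since $L|\cdot-u|\in\mathcal M_L$, (2.1) gives $\check S\ge0$, and (3.4) gives $\delta_n:=\sup|S-\check S|=O_p(\rho|\Delta|)$.

For $m\in\mathcal M_L$, let $\pi_m$ be the probability measure on $D$ whose distribution function is $(L+m')/(2L)$ on $[\alpha,\omega)$. Differentiation shows that $m(t)=\text{const}+L\int|t-u|\,d\pi_m(u)$ on $D$. As $\mathbb P_nr=0$,
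$$2L\int\check S\,d\pi_m=\mathbb P_n[r\,(\check m-m)(\check U)]. \tag{4.1}$$
Taking $m=\check m$ shows that $\check S$ vanishes on the support of $\pi_{\check m}$. This proves (a).

Now take $m=m_0$. By strong convexity, $2L\pi_{m_0}$ dominates $2\kappa_0$ times Lebesgue measure on $D$. So by (4.1), (3.4) and (3.1),
$$2\kappa_0\int_D\check S\ \le\ \mathbb P_n(re)-\mathbb P_n[r\{m_0(\check U)-m_0(U)\}]\ \le\ \mathbb P_n(\epsilon e)+O_p(\rho|\Delta|)=O_p(\rho^2).$$
This proves (b). For (c), the boundary conditions give $\int_Da''=0$ and $a(t)=\text{const}+\frac12\int_D|t-u|\,a''(u)\,du$. ∎

The next result is proved in Section S.4. It says that $g$ does not correlate with deterministic oscillations.

**Proposition 4.4.** *Assume (A0)–(A5), (B1′) and $\Delta=o_p(\rho)$. Let $\varphi_n:\mathbb R\to\mathbb R$ be nonrandom and uniformly bounded, with $\int\varphi_nk\to0$ for every $k\in L_1(\mathbb R)$. Then $P[g(U)\varphi_n(U)]=o_p(\rho)$.*

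*Proof of Theorem 4.1.*

**Step 1: varying the index.** Let $v$ be a column of $H$ or its negative, and put $\theta'=(\check\theta+v/n)/|\check\theta+v/n|$. With probability tending to one, $\theta'\in\Theta$. Since $v^\top\check\theta=v^\top\Delta$, we have $n(\theta'-\check\theta)=v+O_p(\rho)$. With $A=A_{\check m,\check\theta,\theta'}$, (3.2) gives
$$0\le Q_n(\check m,\theta')-Q_n(\check m,\check\theta)=-2\,\mathbb P_n(rAX^\top)(\theta'-\check\theta)+O(n^{-2}).$$
Multiplying by $n$ and using (3.4), we get $\mathbb P_n(rAX^\top)v\le O_p(\rho^2)$.

Lemma 3.2 with $p=\rho^{2/3}$ shows that $\|A-A_0\|$ and $\|A-A_0\|_n$ are $O_p(n^{-2/15})$. Hence
$$|\mathbb P_n[r(A-A_0)X]|\le|\mathbb P_n[\epsilon(A-A_0)X]|+T\|e\|_n\|A-A_0\|_n=o_p(n^{-1/2}),$$
because $2/5+2/15>1/2$. Using both signs of $v$, we obtain $H^\top\mathbb P_n(rA_0X)=o_p(n^{-1/2})$.

Let $G=m_0'H^\top h$, so that $Z=A_0H^\top X-G(U)$. The last bound says that $\mathbb P_n(rZ)=-\mathbb P_n[rG(U)]+o_p(n^{-1/2})$. On the other hand, $\mathbb P_n(rZ)=\mathbb P_n\ell-P(Ze)+O_p(\rho^2)$ by (3.1). So (3.3) yields
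$$JH^\top\Delta=\mathbb P_n\ell+\mathbb P_n[rG(U)]+o_p(n^{-1/2}+|\Delta|). \tag{4.2}$$

**Step 2: varying the link.** The function $G$ is bounded and $\frac12$-Hölder on $D_0$. Extend each coordinate to a $\frac12$-Hölder function on $D$, and then to $\mathbb R$ by repeated reflection at the endpoints. Let $G_t$ be the convolution of $G$ with a fixed even smooth probability density, rescaled to have support $[-t,t]$. Then
$$|G-G_t|\lesssim t^{1/2},\qquad |G_t''|\lesssim t^{-3/2},\qquad G_t'(\alpha)=G_t'(\omega)=0 .$$

Fix $K\ge1$ and put $\varphi_n=b^{-1/2}(G-G_{Kb})$, which is uniformly bounded. We have $\mathbb P_n[\epsilon\varphi_n(U)]=O_p(n^{-1/2})$ by Chebyshev's inequality, and $(\mathbb P_n-P)[e\varphi_n(U)]=O_p(\rho^2)$ by (3.1). Write $G=G_{Kb}+b^{1/2}\varphi_n$ and apply Lemma 4.3(c) to the first term. Since $\sqrt n\,b^{-3/2}=\rho^{-2}$ and $\sqrt n\,b^{1/2}=\rho^{-1}$,
$$\sqrt n\,\big|\mathbb P_n[rG(U)]\big|\le CK^{-3/2}\rho^{-2}\int_D|S|+\rho^{-1}\big|P[e\varphi_n(U)]\big|+o_p(1), \tag{4.3}$$
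where $C$ does not depend on $K$.

**Step 3: conclusion.** Take $K=1$. The right side of (4.3) is $O_p(1)$ by Lemma 4.3(b) and Theorem 3.1. Since $|\Delta-HH^\top\Delta|=|\theta_0^\top\Delta|=|\Delta|^2/2$, (4.2) gives $\Delta=O_p(n^{-1/2})$. In particular, $|e-g(U)|\le LT|\Delta|=o_p(\rho)$.

Now let $K$ be arbitrary. For $k\in C_c^\infty(\mathbb R)$, moving the convolution onto $k$ gives $\int\varphi_nk=O(b^{1/2})$. By boundedness and density, $\int\varphi_nk\to0$ for every $k\in L_1$. Proposition 4.4 therefore shows that the middle term of (4.3) is $o_p(1)$. Letting $n\to\infty$ and then $K\to\infty$, we get $\mathbb P_n[rG(U)]=o_p(n^{-1/2})$.

The expansion now follows from (4.2), and the limit law from the central limit theorem. Under homoscedasticity, $I=\sigma^2J$, and $J^{-1}\ell$ is the efficient score multiplied by the inverse of its covariance. ∎

**Remark 4.5.** If $G$ is Hölder of some order greater than $1/2$, then $\varphi_n\to0$ uniformly. The middle term of (4.3) is then $o_p(1)$ by the Cauchy–Schwarz inequality, and Proposition 4.4 and Section S.4 can be skipped.

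## 5 Discussion

The proof never uses that $\check m$ is piecewise affine. Strong convexity enters only in Lemma 4.3(b). The convexity and Lipschitz constraints are handled together by (4.1), so the case $L=L_0$ needs no separate treatment. We use the Lipschitz bound throughout, and the argument does not cover the estimator with $L=\infty$.

---

# Supplement

## S.1 Empirical process tools

We use the following standard facts.

**(F1)** For a finite class $\mathcal K$ whose members have supremum norm at most $a$ and $L_2(P)$ norm at most $s$,
$$E\max_{k\in\mathcal K}|(\mathbb P_n-P)k|\lesssim s\sqrt{n^{-1}\log(1+|\mathcal K|)}+a\,n^{-1}\log(1+|\mathcal K|).$$
See [14, Lemma 19.33].

**(F2)** A uniformly bounded, uniformly Lipschitz class of convex functions on a compact interval has covering numbers satisfying $\log N(\eta,\|\cdot\|_\infty)\lesssim\eta^{-1/2}$. See [15, Corollary 2.7.10].

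**(F3)** For $\xi\in L_2(P)$, the class $\{\xi1_B(X):B\text{ a closed half-space},\ \emptyset\text{ or }\mathbb R^d\}$ is Donsker. The Donsker property is preserved by convex hulls, by sequential limits that are both pointwise and in $L_2$, and by products of uniformly bounded classes. See [15, Sections 2.5, 2.6 and 2.10].

The next lemma combines truncation with chaining in two norms, as KPS do in their Section S.8.

**Lemma S.1.** *Let $\mathcal K$ be a class of functions of $X$ with $\|k\|_\infty\lesssim1$, $\|k\|\lesssim\delta$ and $\log N(\eta,\mathcal K,\|\cdot\|_\infty)\lesssim\eta^{-1/2}$. If $E(\xi^2\mid X)\lesssim1$ and $E|\xi|^5\lesssim1$, then*
$$E\sup_{k\in\mathcal K}|(\mathbb P_n-P)(\xi k)|\lesssim n^{-1/2}\delta^{3/4}+n^{-4/5}.$$

*Proof.* Replacing $\xi$ by $\xi1\{|\xi|\le n^{1/5}\}$ costs at most a multiple of $E|\xi|1\{|\xi|>n^{1/5}\}\lesssim n^{-4/5}$.

For $j\ge0$, choose a $2^{-j}$-net of $\mathcal K$ in the supremum norm, consisting of elements of $\mathcal K$. Write each $k$ as the telescoping sum of its successive approximations, starting from $0$. The increments at level $j$ have supremum norm $\lesssim2^{-j}$ and $L_2$ norm $\lesssim\min(\delta,2^{-j})$. The logarithm of their number is $\lesssim2^{j/2}$. By (F1), the truncated process contributes at most a multiple of
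$$\sum_{j\ge0}\Big\{n^{-1/2}\min(\delta,2^{-j})\,2^{j/4}+n^{-4/5}\,2^{-j/2}\Big\}\lesssim n^{-1/2}\delta^{3/4}+n^{-4/5}.\qquad∎$$

## S.2 Proof of Theorem 3.1

Let $\mathcal F$ consist of the functions $m(\theta^\top x)-m_0(\theta_0^\top x)$, with $(m,\theta)\in\mathcal M_L\times\Theta$, that are bounded by $4LT+1$ on $\chi$. The oscillation of $e$ on $\chi$ is at most $4LT$, and $\mathbb P_ne=\mathbb P_n\epsilon=o_p(1)$ by (2.1). So $e\in\mathcal F$ with probability tending to one.

The links occurring in $\mathcal F$ are uniformly bounded on $D$, and $\Theta$ has logarithmic entropy. By (F2), both $\mathcal F$ and $\{k^2:k\in\mathcal F\}$ satisfy the entropy condition of Lemma S.1.

The inequality $Q_n(\check m,\check\theta)\le Q_n(m_0,\theta_0)$ reads $\|e\|_n^2\le2\mathbb P_n(\epsilon e)$. Hence
$$\|e\|^2\le2|\mathbb P_n(\epsilon e)|+|(\mathbb P_n-P)e^2|.$$
Apply Lemma S.1 with $\delta=2^j\rho$ to each term, noting that $n^{-1/2}\rho^{3/4}=\rho^2$. Markov's inequality gives, for $j\ge1$,
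$$\Pr\big(e\in\mathcal F,\ 2^{j-1}\rho<\|e\|\le2^j\rho\big)\lesssim2^{3j/4}/4^j .$$
This is summable, so $\|e\|=O_p(\rho)$. Lemma S.1 with $\delta$ a large multiple of $\rho$ now gives (3.1). Finally, $\|e\|_n^2\le2\mathbb P_n(\epsilon e)=O_p(\rho^2)$. ∎

## S.3 Proofs of the results in Section 3.2

### S.3.1 Proof of Lemma 3.2

(a) We have $m'(u)=\frac12\int_{-L}^L(2\cdot1\{m'(u)\ge c\}-1)\,dc$, and $\{m'\ge c\}$ is a closed half-line, $\emptyset$ or $\mathbb R$. Insert this in the definition of $A_{m,\theta,\theta'}$ and take Riemann sums in $c$ and $t$. The integrand is bounded and monotone in each of these variables, so the sums converge uniformly in $x$. Thus every $A\in\mathcal A$ is a uniform limit of convex combinations of functions $L(2\cdot1_B-1)$, with $B$ as in (F3).

By (F3), the classes $\{(A-A_0)^2\}$ and $\{\epsilon AX^{(j)}\}$ are Donsker, where $X^{(j)}$ is any coordinate of $X$. Functions in the second class are centered, and $\|\epsilon(A-A_0)X^{(j)}\|\lesssim\|A-A_0\|$. The claims follow from tightness and asymptotic equicontinuity.

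(b) We compare derivatives with chords, as in [4], but space the chords by quantiles. Let $F$ be the distribution function of $U$, so that $F(U)$ is uniform. On the event $B=\{p<F(U)<1-p\}$, put $U^\pm=F^{-1}(F(U)\pm p)$. By (A5), $|U^\pm-U|\ge p/\bar C$. So $[U^-,U^+]$ contains $U$, $\theta^\top X$ and $\theta'^\top X$.

Consequently, $A=A_{m,\theta,\theta'}$ and the slope of the chord of $m$ over $[U^-,U^+]$ both lie in $[m'(U^-),m'(U^+)]$. The same holds for $A_0$ and $m_0$. With $k=m-m_0$ and $W=m'+m_0'$, we get on $B$
$$|A-A_0|\le\bar Cp^{-1}\{|k(U^+)|+|k(U^-)|\}+W(U^+)-W(U^-).$$
Since $F(U)$ is uniform, $E[1_Bk(U^\pm)^2]\le\|k(U)\|^2$, and
$$E[1_B\{W(U^+)-W(U^-)\}]=\int_{1-2p}^1W\circ F^{-1}-\int_0^{2p}W\circ F^{-1}\le8Lp .$$
The increment of $W$ lies in $[0,4L]$, so its second moment on $B$ is $\lesssim p$. The complement of $B$ has probability $2p$, and $|A-A_0|\le2L$ there. ∎

### S.3.2 Proof of Theorem 3.3

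By the Arzelà–Ascoli theorem, the pairs $(m,\theta)$ that define $\mathcal F$ form a compact subset of $C(D)\times\Theta$. On this set $\|m(\theta^\top X)-m_0(U)\|$ is continuous, and by (A0) it vanishes only if $\theta=\theta_0$. Theorem 3.1 thus gives $\Delta=o_p(1)$. It follows that $\|g(U)\|\le\|e\|+LT|\Delta|=o_p(1)$.

Let $\check A=A_{\check m,\theta_0,\check\theta}$. Lemma 3.2(b), with $p$ fixed but arbitrarily small, gives $\|\check A-A_0\|=o_p(1)$. By (3.2), $e=g(U)+\check AX^\top\Delta$. Since $E(Z\mid U)=0$ and $X-h(U)$ is orthogonal to $\theta_0$,
$$P(Ze)=E\big[ZA_0\{X-h(U)\}^\top\big]\Delta+o_p(|\Delta|)=JH^\top\Delta+o_p(|\Delta|).$$
This is (3.3). Its left side is $O_p(\rho)$, and $|\Delta-HH^\top\Delta|=|\Delta|^2/2$. So (A4) gives $\Delta=O_p(\rho)$, and then $\|g(U)\|=O_p(\rho)$. ∎

## S.4 Proof of Proposition 4.4

We show that, seen at scale $b$ around a random point, $g$ is asymptotically a function of that point and of the local noise. The local noise does not correlate with $\varphi_n$.

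Assume $|\varphi_n|\le1$. Let $[x]_M$ denote $x$ truncated to $[-M,M]$, and put $B_n=P\{[g(U)/\rho]_M\,\varphi_n(U)\}$. Then
$$|\rho^{-1}P[g(U)\varphi_n(U)]-B_n|\le\|g(U)\|^2/(M\rho^2).$$
By Theorem 3.3, it suffices to prove $E|B_n|\to0$ for each fixed $M$.

Let $\tau$ have density $f$ and be independent of the data. Define
$$g_n(t)=g(\tau+bt)/\rho,\qquad s_n(t)=S(\tau+bt)/\rho^2,\qquad \zeta_n=\varphi_n(\tau)\operatorname{sign}B_n .$$
Then $E|B_n|=E\{\zeta_n[g_n(0)]_M\}$. Define also the random measures
$$w_n^u=\rho\sum_i\epsilon_i\,\delta_{(U_i-u)/b},\qquad w_n=w_n^\tau,\qquad \Lambda_n=\rho^2\sum_i\delta_{(U_i-\tau)/b}.$$
Note that $nb=\rho^{-2}$ and $b^2=\rho$. We have $S''=-n^{-1}\sum_ir_i\delta_{U_i}$ and $\sup_\chi|e-g(U)|=o_p(\rho)$. Rescaling gives
$$s_n''=(g_n+o_p(1))\,\Lambda_n-w_n, \tag{S.1}$$
where the $o_p(1)$ term is uniform. At each Lebesgue point of $f$, a mean and variance computation shows that
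$$\Lambda_n(\psi)=f(\tau)\int\psi+o_p(1)\qquad\text{for all }\psi\in C_c(\mathbb R). \tag{S.2}$$

**Step 1: tightness.** Translation is continuous in $L_1$. So for fixed $t$,
$$d_{TV}\big\{(\tau+bt,\ g_n(t+\cdot),\ s_n(t+\cdot)),\ (\tau,g_n,s_n)\big\}\to0, \tag{S.3}$$
where $d_{TV}$ is the total variation distance between the laws. Conditionally on the data, $g_n(0)^2$ has mean $\|g(U)\|^2/\rho^2$, and $|s_n(0)|$ has mean at most $\bar C\rho^{-2}\int_D|S|$. Both means are $O_p(1)$. By (S.3), $g_n(t)$ and $s_n(t)$ are $O_p(1)$ for every $t$.

The monotone function $m_0'$ has a derivative $c$ almost everywhere. Hence, almost surely and locally uniformly,
$$q_n(t):=\rho^{-1}\{m_0(\tau+bt)-m_0(\tau)-bt\,m_0'(\tau)\}\to c(\tau)t^2/2 .$$
The functions $g_n+q_n$ are convex and $O_p(1)$ at every point, so they are tight in $C(\mathbb R)$ with the topology of local uniform convergence. Thus $g_n$ is tight.

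Fix $R$. For $|t|\le R$, the variable $w_n((-R,t])$ has second moment $\lesssim R$. By (S.1) and (S.2), $s_n'-s_n'(-R)$ is therefore $O_p(1)$ in $L_2[-R,R]$. As $s_n(\pm R)=O_p(1)$, so is $s_n'$ itself. This gives a $\frac12$-Hölder bound, so $s_n$ is tight in $C(\mathbb R)$.

**Step 2: the limit.** Given any subsequence, pass to a further one along which $(\tau,\zeta_n,g_n,s_n)$ converges in law to some $(\tau,\zeta,g_*,s_*)$. We may append $f(\tau)$ and $c(\tau)$ as coordinates, since their joint law with $\tau$ does not depend on $n$. The limit has three properties.

1. The law of $(\tau,g_*,s_*)$ is invariant under simultaneous translation of $g_*$ and $s_*$. This follows from (S.3).
2. The distribution $\mu=g_*''+c(\tau)$ is a nonnegative measure, $s_*\ge0$, and $s_*=0$ on its support. Indeed, $\mu_n=(g_n+q_n)''$ is a rescaling of $\check m''$. Since $\delta_n=o_p(\rho^2)$, Lemma 4.3(a) gives $s_n\ge-o_p(1)$ and $\int\psi|s_n|\,d\mu_n=o_p(1)$ for $\psi\in C_c$. Both pass to the limit, because second derivatives of convex functions converge vaguely under local uniform convergence.
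3. Define the distribution $w=f(\tau)g_*-s_*''$. For $\psi\in C_c^\infty$, the variable $w_n(\psi)$ converges in law to $w(\psi)$, jointly with the other coordinates. This follows from (S.1), (S.2) and the tightness of $g_n$.

Let $\mathcal W$ be the $\sigma$-field generated by $\tau$ and $w$.

**Step 3: $g_*(0)$ is almost surely $\mathcal W$-measurable.** Draw two copies $(g^1,s^1)$ and $(g^2,s^2)$ of $(g_*,s_*)$, conditionally independent given $\mathcal W$, with measures $\mu^1$ and $\mu^2$ as in property 2. They share the same $\tau$ and $w$. Translations preserve the law in property 1 and map $\mathcal W$ onto itself, so they commute with conditional expectation given $\mathcal W$. The two copies are therefore jointly stationary.

Put $y=g^1-g^2$ and $z=s^1-s^2$. Then $z''=f(\tau)y$ and $y''=\mu^1-\mu^2$. By property 2, the stationary process $N=zy'-z'y$ satisfies
$$dN=z\,dy'-z''y\,dt=-s^1d\mu^2-s^2d\mu^1-f(\tau)y^2\,dt .$$
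Thus $N(1)\le N(0)-f(\tau)\int_0^1y^2$. But $N(1)$ and $N(0)$ have the same law, so they are equal almost surely. Since $f(\tau)>0$ almost surely, $y(0)=0$. Two conditionally independent copies of $g_*(0)$ therefore coincide, which proves the claim.

**Step 4: $E(\zeta\mid\mathcal W)=0$.** Fix $\lambda\in\mathbb R$ and $\psi\in C_c^\infty$, and let
$$T_n=\int\varphi_n(u)\exp\{i\lambda u+iw_n^u(\psi)\}f(u)\,du .$$
Let $u\ne u'$ be Lebesgue points of $\nu(u)=E(\epsilon^2\mid U=u)f(u)$. For large $n$, the sums $w_n^u(\psi)$ and $w_n^{u'}(\psi)$ use disjoint windows. Their difference is a sum of $n$ centered i.i.d. terms. Its variance tends to $\{\nu(u)+\nu(u')\}\int\psi^2$, and the third absolute moments of its terms sum to $O(n\rho^3)=o(1)$. By Lyapunov's theorem,
$$E\exp\{iw_n^u(\psi)-iw_n^{u'}(\psi)\}\to k(u)k(u'),\qquad k(u)=\exp\Big\{-\tfrac12\nu(u)\int\psi^2\Big\}.$$
Dominated convergence and the hypothesis on $\varphi_n$ give
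$$E|T_n|^2=\Big|\int\varphi_n(u)e^{i\lambda u}k(u)f(u)\,du\Big|^2+o(1)\to0 .$$
Hence $E[\zeta_n\exp\{i\lambda\tau+iw_n(\psi)\}]=E[T_n\operatorname{sign}B_n]\to0$. By property 3, $E[\zeta\exp\{i\lambda\tau+iw(\psi)\}]=0$ for all $\lambda$ and $\psi$. Since $w$ is linear in $\psi$, uniqueness of Fourier transforms gives $E(\zeta\mid\mathcal W)=0$.

Steps 3 and 4 show that, along the chosen subsequence,
$$E|B_n|=E\{\zeta_n[g_n(0)]_M\}\to E\{\zeta\,[g_*(0)]_M\}=0 .$$
The original subsequence was arbitrary, so $E|B_n|\to0$. ∎
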